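\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GPer}{\mathbb{P}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Bcal}{\mathcal{B}}
\DeclareMathOperator{\Per}{P}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Nonlocal perimeters and variations:\\
Short proofs of extremality and decomposability}
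\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Carioni, Del Grande, Iglesias and Sch\"onberger determined when the Gagliardo
perimeter and the distributional nonlocal perimeter are additive, and found the
extreme points of the associated unit balls. We give short proofs of these
results for finite and infinite horizons. In the Gagliardo case, the
decomposition theorem and the extreme points follow from one lemma on functions
of zero energy. In the distributional case, we use that the potential of the
kernel is subharmonic away from the origin. This reduces decomposability to the
second derivative test, and it gives an explicit inverse of the potential
without the nonlocal fundamental theorem of calculus. The proofs need fewer
hypotheses on the kernel and allow Lipschitz sets in place of $C^1$-domains.
\end{abstract}

\section{Introduction}

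A set of finite perimeter splits uniquely into indecomposable pieces
\cite{ACMM}, and the extreme points of the total variation ball are normalized
indicator functions of simple sets \cite{Fle57,Fle60}. The main result of
\cite{CDIS} is a counterpart of this structure theory for two nonlocal energies.
The purpose of this note is to simplify its proof.

\textbf{Nonlocal perimeters and variations.}
Given a kernel $\rho\ge0$ on $\R^d$, the first energy is the Gagliardo seminorm
\[
[u]:=\int_{\R^d}\int_{\R^d}\frac{|u(x)-u(y)|}{|x-y|}\rho(x-y)\dd x\dd y .
\]
The second one, introduced for fractional kernels in \cite{CS}, is
\[
\TV_\rho(u):=\sup\Big\{\int_{\R^d}u\,\Div_\rho p\dd x \;\Big|\;
p\in C_c^\infty(\R^d;\R^d),\ |p|\le1\Big\},
\]
where
\[
\Div_\rho p(x):=\int_{\R^d}\big(p(x+z)-p(x)\big)\cdot\frac{z}{|z|^2}\rho(z)\dd z .
\]
The spaces $W^{\rho,1}$ and $\BV^\rho$ consist of the functions in $L^1(\R^d)$
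for which the respective energy is finite. The horizon $\eps\in(0,\infty]$ is the
radius of the support of $\rho$. The corresponding perimeters are
$\GPer_\eps(E):=[\1_E]$ and $\Per_\rho(E):=\TV_\rho(\1_E)$.

\textbf{Roadmap and main results.}
The structure theory of \cite{CDIS} consists of four statements, which we prove
in the following order.
\begin{itemize}
\item Theorem~\ref{thm:dec}: a set of finite $\GPer_\eps$-perimeter decomposes
uniquely into its $\eps$-connected components
\cite[Propositions 2.2, 2.14 and Theorem 2.9]{CDIS}.
\item Theorem~\ref{thm:extG}: the extreme points of the Gagliardo ball are the
functions $\pm\1_E/\GPer_\eps(E)$ with $E$ $\eps$-simple
\cite[Theorems 2.18, 2.20]{CDIS}.
\item Theorem~\ref{thm:decD}: $\Per_\rho$ is additive on two disjoint regular sets
exactly when their distance is at least $2\eps$
\cite[Theorem 4.15, Proposition 4.17]{CDIS}.
\item Theorem~\ref{thm:extD}: the extreme points of the $\TV_\rho$-ball are the
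images of the classical ones under a nonlocal operator $\Pcal_\rho$
\cite[Theorems 4.19, 4.21]{CDIS}.
\end{itemize}
No result of \cite{CDIS} is used. Apart from textbook facts, the only input is
Fleming's description of the classical extreme points, which enters in the last
theorem, as it does in \cite{CDIS}. The $\Gamma$-convergence results of that
paper are not considered here.

\textbf{Relation to earlier work.}
The original proofs for the Gagliardo energy are already elementary. In
Section~\ref{sec:G} we replace their separate connectedness arguments by
Lemma~\ref{le:zero}, and we do without the coarea formula. The notion of
connectedness involved is close to the one for random walk spaces in \cite{MST}.

The larger savings are in Section~\ref{sec:D}. There one passes from nonlocal to
classical gradients by convolving with a potential $Q$, following
\cite{CS,BMS,CKS}, and the difficulty is to invert this convolution on $\BV$. In
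\cite{CDIS}, and in the later $W^{1,\infty}$ version \cite{Doh}, the inverse is
built from the nonlocal fundamental theorem of calculus of \cite{BMS} and from
estimates for derivatives of all orders of $\widehat Q$. We observe instead that
$\Delta Q$ is a L\'evy measure, and integrate the associated semigroup in time.
The gradient bound for the semigroup comes from splitting off the small jumps, a
known device \cite{SSW,Wang} that we reprove in a few lines.

For the additivity of $\Per_\rho$ we keep three observations of \cite{CDIS}:
additivity forces the gradients of the two potentials to be parallel, each
potential is subharmonic outside its set, and its gradient blows up at the
boundary. Looking at maximum points then replaces the convergence of normalized
gradients to the normal, the separate treatment of touching sets, and the two
integrations by parts. The use of truncations to find extreme points also follows
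\cite{CDIS}. In the fractional case we apply them in both directions, which
removes the need for Lorentz spaces and for the homogeneous version of Fleming's
theorem in \cite{BG}.

\textbf{Notation.}
Sets are measurable, and partitions are understood up to null sets. We write
$E^{(1)}$ for the set of points where $E$ has density one, and
$\dist^e(E,F):=\dist(E^{(1)},F^{(1)})$. The open ball of radius $r$ about the
origin is $B_r$, with $B_\infty=\R^d$. The classical variation and perimeter are
$\TV$ and $\Per$, and $\BV:=\BV(\R^d)\subset L^1(\R^d)$. The unit balls of
$(W^{\rho,1},[\,\cdot\,])$, $(\BV^\rho,\TV_\rho)$ and $(\BV,\TV)$ are $\Bcal_W$,
$\Bcal_{\TV_\rho}$ and $\Bcal_{\TV}$. Finally,
$\widehat u(\xi):=\int e^{-ix\cdot\xi}u(x)\dd x$.

\section{The Gagliardo perimeter: decomposability and extremality}\label{sec:G}

In this section $\rho:\R^d\to[0,\infty]$ is any measurable function with essential
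support $\overline{B_\eps}$, where $\eps\in(0,\infty]$. The fractional kernel
$|z|^{1-d-\alpha}$, $\alpha\in(0,1)$, is an instance of $\eps=\infty$.

\subsection{Connected components and the decomposition theorem}

\begin{defi}
Two points of $E^{(1)}$ are \emph{$\eps$-connected} if they can be joined by a
finite chain in $E^{(1)}$ with steps of length less than $\eps$. The equivalence
classes are the \emph{$\eps$-connected components} of $E$, or components for
short. If $\GPer_\eps(E)<\infty$, a countable partition $\{F_j\}$ of $E$ is
\emph{additive} if $\sum_j\GPer_\eps(F_j)=\GPer_\eps(E)$. The set $E$ is
\emph{$\eps$-indecomposable} if it has no additive partition into two sets of
positive measure.
\end{defi}

Distinct components are at distance at least $\eps$, and the component of $x$
contains $E^{(1)}\cap B_\eps(x)$. Hence the components are measurable and have
positive measure, so there are at most countably many of them.

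\begin{lemma}\label{le:zero}
A measurable function $g:E\to\R$ satisfies
\begin{equation}\label{eq:zero}
\int_E\int_E\frac{|g(x)-g(y)|}{|x-y|}\rho(x-y)\dd x\dd y=0
\end{equation}
if and only if it is a.e.\ constant on each component of $E$.
\end{lemma}

\begin{proof}
If $g$ is constant on the components, \eqref{eq:zero} holds because $\rho=0$
a.e.\ outside $B_\eps$. Conversely, assume \eqref{eq:zero}. Fix an open ball $B$ of
diameter less than $\eps$ and $t\in\R$, and put $A:=B\cap\{g>t\}$ and
$A':=B\cap\{g\le t\}$. The function $m(z):=|A\cap(A'+z)|$ is continuous and
vanishes outside $B_\eps$, and \eqref{eq:zero} gives $\int\rho\,m\dd z=0$. As
$\rho$ has essential support $\overline{B_\eps}$, it follows that $m\equiv0$.
Therefore $|A||A'|=\int m\dd z=0$. Since $t$ is arbitrary, $g$ is a.e.\ constant
on $E\cap B$.

Thus, near each $x\in E^{(1)}$, the function $g$ equals a well-defined constant
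$c(x)$ almost everywhere. Two points of $E^{(1)}$ at distance less than $\eps$ lie
in a common ball $B$ as above, so $c$ is constant along chains.
\end{proof}

\begin{thm}[Decomposition]\label{thm:dec}
Let $\GPer_\eps(E)<\infty$. A countable partition of $E$ is additive if and only if
each of its members is a union of components. In particular:
\begin{itemize}
\item[(i)] a partition $\{F_1,F_2\}$ is additive if and only if
$\dist^e(F_1,F_2)\ge\eps$;
\item[(ii)] the components form the unique additive partition of $E$ into
$\eps$-indecomposable sets of positive measure;
\item[(iii)] if $\eps=\infty$, then $E$ is $\eps$-indecomposable.
\end{itemize}
\end{thm}

\begin{proof}
Given a partition $\{F_j\}$, let $g:=j$ on $F_j$. The sum
$\sum_j|\1_{F_j}(x)-\1_{F_j}(y)|$ equals $2$ if $x$ and $y$ lie in different
members, and it equals $|\1_E(x)-\1_E(y)|$ otherwise. Consequently,
\begin{equation}\label{eq:cross}
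\sum_j\GPer_\eps(F_j)=\GPer_\eps(E)
+2\int_E\int_E\1_{\{g(x)\ne g(y)\}}\frac{\rho(x-y)}{|x-y|}\dd x\dd y .
\end{equation}
The last integral vanishes exactly when \eqref{eq:zero} holds, so the first claim
is Lemma~\ref{le:zero}. That integral also vanishes when the members are at
essential distance at least $\eps$. Since distinct components are this far apart,
(i) follows.

If $\{F_1,F_2\}$ is an additive partition of a component $C$, then
$\{F_1,F_2,E\setminus C\}$ is an additive partition of $E$. Hence $F_1$ or $F_2$ is
null, and $C$ is $\eps$-indecomposable. A union of two or more components is
decomposable by (i). This proves (ii). For $\eps=\infty$ there is at most one
component, which gives (iii).
\end{proof}

\subsection{Extreme points in $W^{\rho,1}$}

In a normed space, call $v$ a \emph{part} of $u$ if $\|v\|+\|u-v\|=\|u\|$. By the
triangle inequality, a part of a part of $u$ is a part of $u$. We recall a
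standard criterion.

\begin{lemma}\label{le:part}
A vector $u$ of norm one is an extreme point of the unit ball if and only if all
its parts are multiples of $u$.
\end{lemma}

\begin{proof}
A part $v\ne0,u$ exhibits $u$ as a proper convex combination of $v/\|v\|$ and
$(u-v)/\|u-v\|$. If $u$ is extreme, then $v=\|v\|u$. Conversely, let
$u=\lambda u_1+(1-\lambda)u_2$ with $\lambda\in(0,1)$ and $\|u_i\|\le1$. Then
$\lambda u_1$ and $(1-\lambda)u_2$ are parts of $u$. If they are multiples of $u$,
then $u_i=c_iu$ with $|c_i|\le1$, which forces $c_1=c_2=1$.
\end{proof}

By Lemma~\ref{le:zero} with $E=\R^d$, the seminorm $[\,\cdot\,]$ is a norm on
$W^{\rho,1}$. We disregard the degenerate case $W^{\rho,1}=\{0\}$, so that
extreme points have norm one.

\begin{defi}
A set $E$ with $0<|E|<\infty$ and $\GPer_\eps(E)<\infty$ is \emph{$\eps$-simple}
if it is $\eps$-indecomposable and all components of $E^c$ have infinite measure.
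For $\eps=\infty$, the last two conditions always hold.
\end{defi}

\begin{thm}\label{thm:extG}
We have
\[
\Ext(\Bcal_W)=\Big\{\pm\frac{\1_E}{\GPer_\eps(E)}\;\Big|\;
E\text{ is $\eps$-simple}\Big\}.
\]
\end{thm}

\begin{proof}
\emph{Sufficiency.} Let $E$ be $\eps$-simple and let $v$ be a part of $\1_E$. The
nonnegative function
\[
|v(x)-v(y)|+|(\1_E-v)(x)-(\1_E-v)(y)|-|\1_E(x)-\1_E(y)|
\]
has integral zero against $\rho(x-y)/|x-y|$. On $E\times E$ and $E^c\times E^c$ it
equals $2|v(x)-v(y)|$. By Lemma~\ref{le:zero}, $v$ is constant on the only
component of $E$ and on each component of $E^c$. The latter constants vanish
because $v\in L^1$. So $v$ is a multiple of $\1_E$, and Lemma~\ref{le:part}
applies.

\emph{Necessity.} Let $u$ be extreme. After a change of sign, $E:=\{u>t\}$ has
positive finite measure for some $t>0$. The functions $(s-t)^+$ and $\min\{s,t\}$
are nondecreasing in $s$ and add up to $s$, so $(u-t)^+$ is a part of $u$. Hence
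$(u-t)^+=cu$ with $c\ne0$. This says that $u=0$ on $E^c$ and $(1-c)u=t$ on $E$.
Thus $u=\1_E/\GPer_\eps(E)$.

If $C$ is a component of $E$, then $\1_C$ is a part of $\1_E$ by
Theorem~\ref{thm:dec}, and so $C=E$ up to a null set. If $C$ were a component of
$E^c$ of finite measure, the same theorem would give
\[
[\1_E]=\GPer_\eps(E^c)=\GPer_\eps(C)+\GPer_\eps(E^c\setminus C)
=[-\1_C]+[\1_E+\1_C].
\]
Then $-\1_C$ would be a part of $\1_E$ that is not a multiple of it. Therefore $E$
is $\eps$-simple.
\end{proof}

\section{The distributional perimeter: decomposability and extremality}\label{sec:D}

From now on the kernel is radial, and we write $\rho(z)=|z|^{2-d}f(|z|)\ge0$. We
assume that $f\in C^1(0,\infty)$ is nonincreasing and that
\begin{equation}\label{eq:hyp}
-f'(r)\ge c\,r^{-1-\beta}\qquad\text{for }0<r<\delta,
\end{equation}
for some $c,\delta>0$ and $\beta\in(1,2)$. We consider two cases:
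\begin{itemize}
\item[(C)] $\rho$ is integrable and has compact support;
\item[(F)] $\rho(z)=c_{d,\alpha}|z|^{1-d-\alpha}$, where $\alpha\in(0,1)$ and
$c_{d,\alpha}=2^\alpha\pi^{-d/2}\,
\Gamma(\frac{d+\alpha+1}{2})/\Gamma(\frac{1-\alpha}{2})$.
\end{itemize}
In case (F), condition \eqref{eq:hyp} holds with $\beta=1+\alpha$.

\begin{rem}
Case (C) contains all the compactly supported kernels for which the two theorems
below are proved in \cite{CDIS}. Those kernels are integrable, with $f$ smooth,
nonincreasing and positive near $0$. Moreover, near $0$ the function $r^\nu f(r)$
is nonincreasing for some $\nu>0$ by hypothesis (H1) there, and
$r^{1+\sigma}f(r)$ is almost nonincreasing for some $\sigma\in(0,1)$ by (H3).
Hence $-f'(r)\ge\nu f(r)/r\ge c\,r^{-2-\sigma}$ for small $r$, which is
\eqref{eq:hyp}. We do not need the derivative bounds in (H2), nor (H4).
\end{rem}

\subsection{The potential and its inverse}

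The potential $Q(z):=\int_{|z|}^\infty r^{1-d}f(r)\dd r$ is of class $C^2$ away from
the origin, where
\begin{equation}\label{eq:Q}
\nabla Q(z)=-\frac{z}{|z|^2}\rho(z),\qquad
k(z):=\Delta Q(z)=-|z|^{1-d}f'(|z|)\ge c\,|z|^{-d-\beta}\1_{B_\delta}(z).
\end{equation}
In case (C), $Q$ has compact support and $\int Q=\frac1d\int\rho<\infty$. In case
(F), it is the Riesz kernel with $\widehat Q(\xi)=|\xi|^{\alpha-1}$. In both cases
$Q$ is radially nonincreasing and locally integrable, so $|z|^dQ(z)\to0$ as
$z\to0$. Integration by parts therefore gives $\Div_\rho p=Q*\Div p$. By Fubini's
theorem,
\begin{equation}\label{eq:transl}
\TV_\rho(u)=\TV(Q*u)\qquad\text{for all }u\in L^1(\R^d).
\end{equation}
For $u\in\BV^\rho$, the nonlocal variation measure $D_\rho u$, defined by
$\int u\,\Div_\rho p\dd x=-\int p\cdot\mathrm{d}D_\rho u$, thus equals $D(Q*u)$.
We will also use the standard bound
\begin{equation}\label{eq:shift}
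\|v(\cdot+z)-v\|_{L^1}\le\min\{2\|v\|_{L^1},\,|z|\TV(v)\}
\qquad\text{for }v\in\BV .
\end{equation}
Together with the oddness of $z\rho(z)/|z|^2$, it shows that
$\TV_\rho(v)\le[v]<\infty$ for $v\in\BV$.

\begin{prop}\label{prop:inv}
Convolution with $Q$ is injective on $L^1(\R^d)$, and every $v\in\BV$ equals $Q*u$
for some $u\in L^1(\R^d)$. We write $\Pcal_\rho v:=u$, so that
$\widehat{\Pcal_\rho v}=\widehat v/\widehat Q$.
\end{prop}

\begin{proof}
Case (F) is well known, cf.\ \cite{CS}. For $u\in L^1$, the Fourier transform of
$Q*u$ is $|\xi|^{\alpha-1}\widehat u$, which gives injectivity. For $v\in\BV$ we
take $u=(-\Delta)^{\frac{1-\alpha}{2}}v$. This is a constant multiple of
$\int(v-v(\cdot+z))|z|^{-d-1+\alpha}\dd z$, and the integral converges in $L^1$ by
\eqref{eq:shift}. We turn to case (C).

\emph{Step 1: The symbol.} Apply Green's formula on $\{|z|>r\}$ to $Q$ and
$1-\cos(\xi\cdot z)$. The boundary terms are $O(r^2f(r)+r^dQ(re_1))$. They tend to
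zero with $r$, since $r^2f(r)\le2\int_0^rsf(s)\dd s$ and $\rho\in L^1$. Hence
\[
\psi(\xi):=|\xi|^2\widehat Q(\xi)=\int_{\R^d}\big(1-\cos(\xi\cdot z)\big)k(z)\dd z .
\]
The same computation with $|z|^2$ shows that $\int|z|^2k(z)\dd z<\infty$. By
\eqref{eq:Q},
\[
\psi(\xi)\ge\psi_0(\xi):=c\int_{B_\delta}\frac{1-\cos(\xi\cdot z)}{|z|^{d+\beta}}\dd z .
\]
Here $\psi_0>0$ away from $0$, and scaling gives $\psi_0(\xi)\ge c'|\xi|^\beta$
for $|\xi|\ge1$. Since also $\widehat Q(0)>0$, the function $\widehat Q$ is
positive, which proves injectivity, and $1/\widehat Q$ grows at most polynomially.
As $Q$ and $B_\delta$ have bounded support and size, respectively, $\widehat Q$,
$\psi$ and $\psi_0$ are smooth with derivatives of at most polynomial growth. So
there are Schwartz functions $\varphi$ and $S$ with
\[
\widehat\varphi=e^{-\psi_0},\qquad \widehat S=e^{-\psi}/\widehat Q .
\]

\emph{Step 2: The semigroup.} For $0<t\le1$, a change of variables gives
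\[
t\psi(\xi)-\psi_0(t^{1/\beta}\xi)=\int_{\R^d}\big(1-\cos(\xi\cdot z)\big)\,
t\Big(k(z)-c|z|^{-d-\beta}\1_{\{|z|<\delta t^{1/\beta}\}}\Big)\dd z .
\]
We use the L\'evy--Khintchine theorem \cite[Theorem 8.1]{Sato} in the following
form: if $n\ge0$ is even and $\int|z|^2n(z)\dd z<\infty$, then
$\exp(-\int(1-\cos(\xi\cdot z))n(z)\dd z)$ is the Fourier transform of a
probability measure. By \eqref{eq:Q}, this applies to the density above and yields
a probability measure $\mu_t$. Thus $e^{-t\psi}$ is the Fourier transform of
\[
p_t:=\big(t^{-d/\beta}\varphi(t^{-1/\beta}\,\cdot)\big)*\mu_t,
\qquad\text{and}\qquad
\|\nabla p_t\|_{L^1}\le t^{-1/\beta}\|\nabla\varphi\|_{L^1}.
\]
Because $\beta>1$, the field $G:=\int_0^1\nabla p_t\dd t$ belongs to
$L^1(\R^d;\R^d)$.

\emph{Step 3: The inverse.} From $1=e^{-\psi}+\psi\int_0^1e^{-t\psi}\dd t$ we get
\[
\frac1{\widehat Q}=\widehat S+|\xi|^2\int_0^1e^{-t\psi}\dd t
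=\widehat S-i\xi\cdot\widehat G .
\]
For $v\in\BV$, the function
\[
u:=S*v-\sum_{j=1}^dG_j*D_jv
\]
is therefore integrable and satisfies $\widehat Q\,\widehat u=\widehat v$.
\end{proof}

\subsection{Decomposability}

In case (C) we now assume, as in \cite{CDIS}, that $f$ is strictly decreasing on
$(0,\eps)$ and vanishes on $[\eps,\infty)$. In case (F) we put $\eps=\infty$. Then
$Q$ is positive exactly on $B_\eps$, and $k>0$ on a dense open subset of $B_\eps$.
By a \emph{Lipschitz set} we mean a non-empty bounded open set that, near each
boundary point and in suitable coordinates, is the strict epigraph of a Lipschitz
function. Bounded $C^1$-domains are of this type. The indicator function of a
Lipschitz set lies in $\BV$, so its $\Per_\rho$-perimeter is finite.

\begin{lemma}\label{le:pot}
Let $E$ be a Lipschitz set and $u:=Q*\1_E$.
\begin{itemize}
\item[(i)] The function $u\ge0$ is continuous, and
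$\{u>0\}=\{\dist(\cdot,E)<\eps\}$. It is of class $C^2$ on
$\R^d\setminus\partial E$, with $\Delta u>0$ on $\{u>0\}\setminus\overline E$.
\item[(ii)] For each $x_0\in\partial E$ there is a unit vector $e$ such that
$x_0+te\in E$ and $\partial_eu(x_0+te)>0$ for all small $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first sentence is clear. Near a point outside $\partial E$, smoothing $Q$
radially in a small ball about the origin changes $u$ only by a constant. Hence
$u$ is $C^2$ there, and we may differentiate under the integral sign. For
$x\notin\overline E$ this gives $\Delta u(x)=\int_Ek(x-y)\dd y$, which is positive
when the open set $x-E$ meets $B_\eps$.

(ii) We may assume that $x_0=0$ and that $E$ agrees with $\{z_d>\gamma(z')\}$ in
$B_{2r}$, where $\gamma$ is $L$-Lipschitz and $\gamma(0)=0$. Take $e:=e_d$ and
$0<t<r$, so that $te\in E$. Pairing $z$ with its reflection $z^*:=(z',-z_d)$, we
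obtain from \eqref{eq:Q}
\[
\partial_eu(te)=\int_{\{z_d>0\}}\big(\1_E(te+z)-\1_E(te+z^*)\big)
\frac{z_d}{|z|^2}\rho(z)\dd z .
\]
For $|z|<r$ the bracket is nonnegative, and it equals $1$ if $z_d>t+L|z'|$.
Therefore
\[
\partial_eu(te)\ge\int_{B_r\cap\{z_d>t+L|z'|\}}\frac{z_d}{|z|^2}\rho(z)\dd z
-\int_{B_r^c}\frac{\rho(z)}{|z|}\dd z .
\]
Integrating \eqref{eq:hyp} shows that $\rho(z)/|z|\ge c''|z|^{1-d-\beta}$ near $0$,
which is not integrable on any open cone with vertex $0$. By monotone convergence,
the right-hand side tends to $+\infty$ as $t\downarrow0$.
\end{proof}

\begin{thm}\label{thm:decD}
Let $E_1,E_2$ be disjoint Lipschitz sets. Then
\[
\Per_\rho(E_1\cup E_2)<\Per_\rho(E_1)+\Per_\rho(E_2)
\quad\Longleftrightarrow\quad\dist(E_1,E_2)<2\eps .
\]
In particular, the inequality is always strict in case (F).
\end{thm}

\begin{proof}
Let $u_i:=Q*\1_{E_i}$. By \eqref{eq:transl} and the triangle inequality for
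measures, the strict inequality fails exactly when
\begin{equation}\label{eq:add}
|Du_1+Du_2|=|Du_1|+|Du_2|\qquad\text{as measures}.
\end{equation}
Each $Du_i$ is concentrated on $\{u_i>0\}$, because near its zeros $u_i$ is a
nonnegative $C^2$ function. If $\dist(E_1,E_2)\ge2\eps$, these two sets are
disjoint, and \eqref{eq:add} holds.

Conversely, assume \eqref{eq:add}. At every point outside
$\partial E_1\cup\partial E_2$, one of the vectors $\nabla u_1,\nabla u_2$ is then a
nonnegative multiple of the other. This includes all points of $E_1$, since
$E_1\cap\overline{E_2}=\emptyset$.

\emph{Step 1: $\dist(E_1,E_2)\ge\eps$.} Otherwise $M:=\max_{\overline{E_1}}u_2>0$.
This maximum cannot be attained in $E_1$, for we would have $\Delta u_2>0$ at the
maximum point. So it is attained at some $x_0\in\partial E_1$. Choose $e$ as in
Lemma~\ref{le:pot}\,(ii) for $E_1$. For small $t>0$ we have
$\partial_eu_1(x_0+te)>0$, and hence $\partial_eu_2(x_0+te)\ge0$. It follows that
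$u_2(x_0+te)\ge M$. Thus $M$ is attained in $E_1$ after all, a contradiction. This
completes the proof for $\eps=\infty$.

\emph{Step 2: $\dist(E_1,E_2)\ge2\eps$.} By Step 1, the continuous, compactly
supported function $u_1u_2$ vanishes on $\overline{E_1}\cup\overline{E_2}$. At a
positive maximum we would therefore have
\[
0\ge\Delta(u_1u_2)=u_1\Delta u_2+u_2\Delta u_1+2\nabla u_1\cdot\nabla u_2>0 .
\]
So $u_1u_2\equiv0$, that is, the $\eps$-neighborhoods of $E_1$ and $E_2$ are
disjoint.
\end{proof}

\begin{rem}
It is asked in \cite[Remark 4.16]{CDIS} whether the regularity of $E_1$ and $E_2$
can be dropped altogether. Theorem~\ref{thm:decD} lowers it from $C^1$ to
Lipschitz, but does not settle that question.
\end{rem}

\subsection{Extreme points in $\BV^\rho$}

Let $\mathcal S$ be the family of simple sets of positive finite measure. These are
the indecomposable and saturated sets of finite perimeter in the sense of
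\cite{ACMM}, and the bounded intervals when $d=1$. Fleming's theorem
\cite{Fle57,Fle60}, see also \cite[Proposition 8]{ACMM}, states that
\begin{equation}\label{eq:fleming}
\Ext(\Bcal_{\TV})=\{\pm\1_E/\Per(E)\mid E\in\mathcal S\}.
\end{equation}
Below, $\partial^*E$ is the reduced boundary of $E$ and $\nu_E$ is its inner normal.

\begin{thm}\label{thm:extD}
In both cases (C) and (F),
\begin{align*}
\Ext(\Bcal_{\TV_\rho})
&=\Big\{\Pcal_\rho\Big(\pm\frac{\1_E}{\Per(E)}\Big)\;\Big|\;E\in\mathcal S\Big\}\\
&=\Big\{u\in\BV^\rho\;\Big|\;D_\rho u=\pm\frac{\nu_E}{\Per(E)}\,
\mathcal H^{d-1}\llcorner\partial^*E\ \text{ for some }E\in\mathcal S\Big\}.
\end{align*}
In case (F), $\Pcal_\rho=(-\Delta)^{\frac{1-\alpha}{2}}$.
\end{thm}

\begin{proof}
Let $X:=\{Q*u\mid u\in\BV^\rho\}$. Splitting $Q$ at $|z|=1$ shows that
$X\subset L^1+L^q$ for some $q\in(1,\infty)$. So $X$ contains no nonzero constant,
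and $\TV$ is a norm on $X$. By \eqref{eq:transl} and Proposition~\ref{prop:inv},
convolution with $Q$ is a linear isometry from $(\BV^\rho,\TV_\rho)$ onto
$(X,\TV)$, and $X\supset\BV$. Moreover, for $v\in\BV$ the equation $D_\rho u=Dv$
is equivalent to $u=\Pcal_\rho v$, so the two sets on the right coincide. In view
of \eqref{eq:fleming}, it remains to show that the unit balls of $X$ and $\BV$ have
the same extreme points.

In case (C) we have $Q\in L^1$, so $X=\BV$ and we are done. In case (F), define
\[
v_t:=\operatorname{sign}(v)\,(|v|-t)^+\qquad\text{for }v\in X,\ t>0 .
\]
If $v=a+b$ with $a\in L^1$ and $b\in L^q$, then $|v_t|\le|a|+t^{1-q}|b|^q$, so
$v_t\in L^1$. The classical coarea formula $\TV(v)=\int_\R\Per(\{v>s\})\dd s$ gives
$\TV(v)=\TV(v_t)+\TV(v-v_t)$. Thus $v_t$ is a part of $v$ that lies in $\BV$, and
$v_t\to v$ pointwise as $t\downarrow0$. We now apply Lemma~\ref{le:part} in both
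directions.

If $v$ is extreme in $X$, then $v_t$ is a nonzero multiple of $v$ for small $t$.
So $v\in\BV$, and $v$ is extreme in this subspace as well. Conversely, let $v$ be
extreme in $\BV$, and let $w\in X$ be a part of $v$. Each $w_t\in\BV$ is then a
part of $v$, hence a multiple of $v$. Letting $t\downarrow0$ shows that $w$ is a
multiple of $v$. Therefore $v$ is extreme in $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACMM}
L.~Ambrosio, V.~Caselles, S.~Masnou and J.-M.~Morel.
Connected components of sets of finite perimeter and applications to image
processing. \emph{J. Eur. Math. Soc.} 3 (2001), 39--92.

\bibitem{BMS}
J.~C.~Bellido, C.~Mora-Corral and H.~Sch\"onberger.
Nonlocal gradients: Fundamental theorem of calculus, Poincar\'e inequalities and
embeddings. arXiv:2402.16487.

\bibitem{BG}
P.~Bonicatto and N.~A.~Gusev.
On the structure of divergence-free measures on $\R^2$.
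\emph{Adv. Calc. Var.} 15 (2022).

\bibitem{CDIS}
M.~Carioni, L.~Del Grande, J.~A.~Iglesias and H.~Sch\"onberger.
Nonlocal perimeters and variations: Extremality and decomposability for finite and
infinite horizons. \emph{Calc. Var. Partial Differential Equations} (2026),
doi:10.1007/s00526-025-03205-0; arXiv:2502.05149.

\bibitem{CS}
G.~E.~Comi and G.~Stefani.
A distributional approach to fractional Sobolev spaces and fractional variation:
existence of blow-up. \emph{J. Funct. Anal.} 277 (2019), 3373--3435.

\bibitem{CKS}
J.~Cueto, C.~Kreisbeck and H.~Sch\"onberger.
$\Gamma$-convergence involving nonlocal gradients with varying horizon: Recovery of
local and fractional models. arXiv:2404.18509.

\bibitem{Doh}
E.~D\"ohrer.
A Lusin theorem for nonlocal gradients. arXiv:2607.25621.

\bibitem{Fle57}
W.~H.~Fleming.
Functions with generalized gradient and generalized surfaces.
\emph{Ann. Mat. Pura Appl.} 44 (1957).

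\bibitem{Fle60}
W.~H.~Fleming.
Functions whose partial derivatives are measures.
\emph{Illinois J. Math.} 4 (1960), 452--478.

\bibitem{MST}
J.~M.~Maz\'on, M.~Solera and J.~Toledo.
The total variation flow in metric random walk spaces. arXiv:1905.01130.

\bibitem{Sato}
K.~Sato.
\emph{L\'evy Processes and Infinitely Divisible Distributions}.
Cambridge University Press, 1999.

\bibitem{SSW}
R.~L.~Schilling, P.~Sztonyk and J.~Wang.
Coupling property and gradient estimates of L\'evy processes via the symbol.
\emph{Bernoulli} 18 (2012), 1128--1149.

\bibitem{Wang}
F.-Y.~Wang.
Gradient estimate for Ornstein--Uhlenbeck jump processes. arXiv:1005.5023.

\end{thebibliography}

\end{document}
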